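\documentclass[nofootinbib,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof:\ }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HM}{\mathrm{HM}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bg}{\overline g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{On a local form of the Horowitz-Myers inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in space dimensions three to seven, the Horowitz-Myers energy bound holds separately on each leaf of a flat foliation of conformal infinity, up to the second derivative of a renormalised least area. In dimension three we strengthen the bound by an explicit cubic function of that area. This term is optimal, and no such term exists in higher dimensions.
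\end{abstract}

\maketitle

\section{Introduction}

The sign of the energy of an asymptotically locally hyperbolic manifold depends on the topology of its conformal infinity and on how that infinity is filled in. If infinity is a flat torus and one of its circles shrinks to a point in the bulk, the energy can be negative. The basic examples are the AdS solitons, or Horowitz-Myers (HM) metrics, recalled in Appendix~\ref{Ap}. It was conjectured in \cite{HM} (see also \cite{CM,Woolgar}) that no solution of the constraint equations with the same asymptotics has less energy.

Barzegar, Chru\'sciel, H\"orzinger, Maliborski and Nguyen \cite{BCHMN} proved this, in every space dimension $n$, for certain time-symmetric data with $U(1)^{n-1}$ or $U(1)^{n-2}$ symmetry. Liang and Zhang \cite{LZ} checked it on an explicit family with slower decay. Brendle and Hung removed all symmetry assumptions for $3\le n\le 7$ \cite{BH1}, and then settled the case of equality \cite{BH2}. These results bound a single number, the integral of the mass aspect over the whole torus. They do not restrict how the energy is distributed along the torus.

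This paper has two goals. The first is to localise the inequality. Foliate infinity by parallel flat tori $\{x=t\}$, each containing the shrinking circle. Let $\mu(t)$ be the integral of the mass aspect over such a torus, $\mu_\HM$ its value for the soliton, and $S(t)$ the least renormalised area of a hypersurface spanning the torus. For $3\le n\le7$, without symmetry, we show that
\begin{equation}\label{i1}
 \mu-\mu_\HM\ \ge\ S''.
\end{equation}
Integration over a period in $x$ removes $S''$ and gives back the inequality of Brendle and Hung, under the asymptotic conditions of \cite{BH2}. The coordinate $x$ need not be periodic, however. So \eqref{i1} also gives a positive energy theorem for cylindrical infinity, and a bound on the area by the boost energy of a half-space.

The second goal is a stronger inequality in the physical dimension $n=3$. If $L$ is the length of the circle and $S_-=\max(-S,0)$, then
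\begin{equation}\label{i2}
 \mu-\mu_\HM\ \ge\ S''+\frac1{L^2}\Big(S_--\frac{4\pi}3\Big)^2\Big(S_-+\frac{2\pi}3\Big).
\end{equation}
The soliton has $S=-4\pi/3$. After integration, \eqref{i2} is a sharp quantitative HM inequality, in which the mass above the soliton controls the deviation of $S$ from this value. We prove that the last term of \eqref{i2} is optimal for every value of $S$, and that for $n\ge4$ no positive function of $S$ can be added to \eqref{i1}.

With Newton's constant $G$ restored, $\mu/8\pi G$ is the energy per unit length and $S/4G$ is the Ryu-Takayanagi entropy \cite{RT} of a half-space. Thus \eqref{i1} is a geometric version, including the Casimir energy, of a bound proposed by Wall \cite{Wall} for quantum field theories; compare \cite{KL,HLM}. Other relations between energy and areas of minimal submanifolds are studied in \cite{FW,HWY,LLOSV}. Our proofs make no use of holography.

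The method is minimal hypersurface descent \cite{SY1}. Variations which translate the hypersurface at infinity are used in \cite{EHLS} and, in the present setting, in \cite{BH2}, on specially selected hypersurfaces. We apply them to the minimiser for every $t$ and keep the resulting second derivative. For $n\ge4$ the descent ends with the systolic inequality of \cite{BH1}. For $n=3$ it ends with a new monotonicity formula, which adds an area term and a second parameter to the one in \cite{BH1}. We do not treat $n\ge8$, non-maximal data, or the cases of equality.

\section{Preliminaries}

Throughout, $3\le n\le7$. Let $(F,\gamma_F)$ be a flat torus of dimension $n-2$, with volume $|F|$, volume element $dy$ and angular coordinates $y=(\theta,\theta^1,\dots,\theta^{n-3})$. Let $L$ be the length of the shortest closed curve in $F$ with non-zero winding number in $\theta$. For $n=3$, $F$ is a circle and $|F|=L$. On $E=[r_0,\infty)\times\R\times F$ set
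$$
 \gamma=dx^2+\gamma_F,\qquad \bg=r^{-2}dr^2+r^2\gamma .
$$
We write $O_\infty(r^{-p})$ for a tensor which is $O(r^{-p})$ in the $\bg$-norm together with each of its $\bg$-covariant derivatives, uniformly in $x$.

\begin{Def}\label{D}
A complete, connected, oriented Riemannian $n$-manifold $(M,g)$ without boundary, with bounded curvature and positive injectivity radius, is \emph{admissible} if it contains $E$ as a closed domain and:
\begin{enumerate}
\item[(a)] $g=\bg+r^{2-n}Q+O_\infty(r^{-n-\delta})$ on $E$, where $0<\delta\le1$ and $Q$ is a symmetric tensor on $\R\times F$ which is bounded together with each of its derivatives;
\item[(b)] each torus $\{r=r_0,\ x=t\}$ bounds a compactly supported integral current, of area bounded independently of $t$;
\item[(c)] the angles $\theta^1,\dots,\theta^{n-3}$ extend to smooth circle-valued functions on $M$.
\end{enumerate}
\end{Def}

We put $r=r_0$ on $M\setminus E$. The manifolds of \cite{BCHMN,BH1,BH2} have a compact core and an end $[r_0,\infty)\times\T^{n-1}$, on which all angles but $\theta$ extend to the interior. Let $x\in\R/a\mathbb Z$ be one of the extendible angles, normalised so that $|dx|_\gamma=1$. If the metric has the expansion (a), then the cyclic cover on which $x$ is real-valued is admissible; a regular level set of $x$ and its translates give (b). We call this the \emph{periodic case}.

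The energy of the slice $\{x=t\}$, and its HM value, are
\begin{equation}\label{mu}
 \mu(t)=\frac n2\int_F\tr_\gamma Q(t,y)\,dy,\qquad \mu_\HM=-\frac{|F|}2\Big(\frac{4\pi}{nL}\Big)^n .
\end{equation}
In the periodic case $m=\int_0^a\mu\,dt$ is the mass of \cite{CH}, up to a positive factor. We set $m_\HM=a\mu_\HM$, so that $m-m_\HM$ corresponds to the relative mass of \cite{BCHMN}.

Let $\Gamma_{R,t}=\{r=R,\ x=t\}$ and $A_0(R)=|F|R^{n-2}/(n-2)$, and write $|T|$ for the area of $T$. Define
\begin{equation}\label{S}
 S_R(t)=\inf\{|T|:\partial T=\Gamma_{R,t}\}-A_0(R),\qquad S(t)=\lim_{R\to\infty}S_R(t),
\end{equation}
where $T$ ranges over compactly supported integral currents. The limit exists by Lemma~\ref{Lmin} below.

Besides standard facts on area-minimising currents \cite{Simon}, we use two known results. In both, $\eta$ is the outward unit conormal and $H$ is the mean curvature of the boundary. The first is \cite[Theorem~1.2]{BH1}, in dimension $n-1$ and with the parameter $N$ there equal to $n$.

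\begin{theorem}[Brendle-Hung]\label{TBH}
Let $4\le n\le7$ and let $Z$ be a compact, connected, orientable Riemannian manifold of dimension $n-1$ with boundary. Suppose that $\theta:\partial Z\to S^1$ and $(\theta^1,\dots,\theta^{n-3}):Z\to\T^{n-3}$ are smooth and together define a map of non-zero degree on $\partial Z$. If a smooth function $\psi$ satisfies
\begin{equation}\label{psi}
 -2\Delta\psi-2|\nabla\psi|^2+\Scal_Z+n(n-1)\ge0,
\end{equation}
then $2\sigma^n\inf_{\partial Z}\big(\partial_\eta\psi+H-(n-1)\big)<(4\pi/n)^n$. Here $\sigma$ is the length of the shortest closed curve in $\partial Z$ with non-zero winding number in $\theta$.
\end{theorem}

The second goes back to Fiala and Hartman. In the following form it is contained in \cite[Section~2]{BH1}, which builds on \cite[Chapter~4]{SST}.

\begin{lem}\label{LFH}
Let $Z$ be a compact, connected, orientable surface with connected boundary and Gauss curvature $K$. Let $d$ be the distance to $\partial Z$, $l=\max d$ and $\Omega_\tau=\{d>l-\tau\}$ for $0<\tau<l$. There is a bounded function $\ell\ge0$ such that $|\Omega_\tau|=\int_0^\tau\ell$, $\ell(l-)=|\partial Z|$, and $\ell(\tau)+C\tau$ is non-decreasing for some $C$. For almost every $\tau$ the boundary of $\Omega_\tau$ is piecewise smooth, has length $\ell(\tau)$, and
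$$
 \ell'(\tau)\ge2\pi\chi(Z)-\int_{\Omega_\tau}K .
$$
\end{lem}

\section{A local lower bound for the energy}

Set
\begin{equation}\label{Psi}
 \Psi(S)=\begin{cases}L^{-2}\big(S_-^3-2\pi S_-^2\big),& n=3,\\ \mu_\HM,&4\le n\le7.\end{cases}
\end{equation}
For $n=3$ we have $\mu_\HM=-32\pi^3/(27L^2)$, and therefore
\begin{equation}\label{fact}
 \Psi(S)-\mu_\HM=L^{-2}\Big(S_--\frac{4\pi}3\Big)^2\Big(S_-+\frac{2\pi}3\Big)\ge0 .
\end{equation}
So \eqref{i1} and \eqref{i2} are both contained in our main result. Its curvature hypothesis holds on maximal slices with non-negative matter energy density and $\Lambda=-n(n-1)/2$.

\begin{theorem}\label{T1}
Let $3\le n\le7$ and let $(M,g)$ be admissible, with $\Scal_g\ge-n(n-1)$. Then $S$ is bounded and continuous, and
\begin{equation}\label{main}
 S''+\Psi(S)\le\mu
\end{equation}
in the sense of distributions on $\R$.
\end{theorem}

The proof occupies the rest of this section. The letter $C$ denotes constants independent of the large radii $\rho$ and $R$.

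\subsection{Least-area hypersurfaces}

Call an oriented, properly embedded hypersurface $\Sigma$ \emph{asymptotic to $t$} if $\Sigma_R:=\Sigma\cap\{r\le R\}$ is compact for all $R$ and, for some $r_2$, the part of $\Sigma$ in $\{r\ge r_2\}$ is a graph
$$
 x=t+u(r,y),\qquad u=O_\infty(r^{-n}),
$$
over $[r_2,\infty)\times F$. Its area element is then $(1+O(r^{-n}))r^{n-3}dr\,dy$, so $\cA(\Sigma)=\lim(|\Sigma_R|-A_0(R))$ exists.

\begin{lem}\label{Lmin}
The limit in \eqref{S} exists, and $S$ is bounded and continuous. Every hypersurface asymptotic to $t$ has $\cA\ge S(t)$. Equality is attained by a connected minimal hypersurface.
\end{lem}

\proof
All constants in this proof are independent of $t$.

\emph{Area estimates.} The cylinder $\{x=t,\ \rho\le r\le R\}$ has area $A_0(R)-A_0(\rho)+O(\rho^{-2})$. Hence
\begin{equation}\label{mono}
 S_R\le S_\rho+C\rho^{-2}\qquad (r_0\le\rho\le R).
\end{equation}
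The projection $(r,x,y)\mapsto(r,y)$ to the metric $r^{-2}dr^2+r^2\gamma_F$ expands areas by at most a factor $1+Cr^{-n}$. It maps any competitor $T$ in \eqref{S} with degree one onto $(r_0,R)\times F$. So
\begin{equation}\label{proj}
 |T\cap\{\rho<r<R\}|\ge A_0(R)-A_0(\rho)-C\rho^{-2}.
\end{equation}
By \eqref{mono}, \eqref{proj} and (b), the functions $S_R$ are uniformly bounded and converge pointwise, with $S\le S_R+CR^{-2}$.

A minimising sequence for $S_R(t)$ subconverges to a locally minimising current $T_R$ of finite area. Its support is compact, by the monotonicity formula and the bounded geometry of $M$. So $T_R$ is a minimiser. Since $n\le7$, its support is a smooth minimal hypersurface away from $\Gamma_{R,t}$.

\emph{Confinement.} We use a barrier modelled on the one in \cite{SY2}. For $r>r_1$ put
$$
 \omega(r)=n\Big(\frac{r_1}r\Big)^{n-1}-(n-1)\Big(\frac{r_1}r\Big)^n,\qquad
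 b(r)=\int_r^\infty\frac{\omega(s)\,ds}{s^2\sqrt{1-\omega(s)^2}} .
$$
The function $\omega$ decreases from $1$ to $0$, and $1-\omega$ has a double zero at $r_1$. Thus $b\to\infty$ as $r\downarrow r_1$, and $b=O(r^{-n})$ at infinity. With respect to $\bg$, the level sets of $\pm x-b(r)$ have unit normal $\pm\sqrt{1-\omega^2}\,r^{-1}\partial_x+\omega r\partial_r$ and mean curvature
$$
 r\omega'+(n-1)\omega=(n-1)(r_1/r)^n .
$$
Their second fundamental forms are bounded independently of $r_1$, so passing to $g$ changes the mean curvature by at most $Cr^{-n}$. Fix $r_1$ so large that it stays positive. By the maximum principle, $\pm(x-t)-b(r)$ cannot have a positive maximum on the support of $T_R$ in $\{r>r_1\}$. Hence on that set
\begin{equation}\label{conf}
 |x-t|\le b(r).
\end{equation}

\emph{The limit $R\to\infty$.} By \eqref{proj}, $|T_R\cap\{r\le\rho\}|\le A_0(\rho)+S_R(t)+C\rho^{-2}$. A subsequence therefore converges to a locally minimising current $T$ without boundary. It has smooth support, satisfies \eqref{conf}, projects with degree one over $\{r>r_1\}$, and obeys
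\begin{equation}\label{growth}
 |T\cap\{r<\rho\}|\le A_0(\rho)+S(t)+C\rho^{-2}.
\end{equation}
As before, its support meets each set $\{r\le\rho\}$ in a compact set. By \eqref{growth}, the area of $T$ over any part of the end exceeds that of its projection by at most a constant.

Consider unit balls centred on $\{x=t\}$ at points with $r\to\infty$, where $t$ may vary. The metrics converge to the hyperbolic one. The currents have bounded area and, by \eqref{conf}, subconverge to a multiple of a totally geodesic hyperplane. The multiplicity is one because the degree is one. Areas of minimisers converge, so Allard's theorem shows that $T$ is a graph $x=t+u$ of multiplicity one for $r\ge r_2$, with $r_2$ independent of $t$. The height $ru$ is $O(r^{1-n})$, and $\{x=t\}$ has mean curvature $O_\infty(r^{-n})$. Schauder estimates give $u=O_\infty(r^{-n})$.

Let $\Sigma$ be the component of $T$ containing this graph. Adding to $\Sigma_R$ the strip in $\{r=R\}$ between $x=t$ and $x=t+u$, of area $O(R^{-1})$, gives a competitor in \eqref{S}. By \eqref{growth},
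$$
 S_R(t)\le|\Sigma_R|-A_0(R)+CR^{-1}\le S(t)+CR^{-1}.
$$
So $\cA(\Sigma)=S(t)$, and $S_R\to S$ uniformly. The same closing argument gives $\cA\ge S(t)$ for any hypersurface asymptotic to $t$. Adding strips also shows that each $S_R$ is Lipschitz, so $S$ is continuous.
\qed

\subsection{Moving the slice}

Fix $t$ and the minimiser $\Sigma$ of Lemma~\ref{Lmin}. Let $\nu$ be its unit normal, with $\langle\partial_x,\nu\rangle>0$ on the end, and let $\cL=\Delta+\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2$ be its Jacobi operator. Choose a smooth function $\phi>0$ on $\Sigma$ which equals $\langle\partial_x,\nu\rangle$ for large $r$.

On the end $\phi=|\nabla(x-u)|^{-1}$. Since $2n-2\ge n+\delta$, condition (a) gives
\begin{align*}
 \log\phi&=\log r+\tfrac12r^{-n}Q_{xx}+O_\infty(r^{-n-\delta}),\\
 g|_\Sigma&=r^{-2}dr^2+r^2\gamma_F+r^{2-n}Q|_F+O_\infty(r^{-n-\delta}),
\end{align*}
with $Q$ evaluated at $(t,y)$. Therefore, on $\partial\Sigma_R$,
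\begin{equation}\label{bdry}
 \partial_\eta\log\phi+H=n-1-\frac n2R^{-n}\tr_\gamma Q+O(R^{-n-\delta}),\qquad \phi^2dA=R^n(1+o(1))\,dy .
\end{equation}
Condition (a) also bounds the Lie derivatives of $g$ along $\partial_x$:
\begin{equation}\label{Lie}
 \pounds_{\partial_x}g=O_\infty(r^{1-n-\delta}),\qquad \pounds^2_{\partial_x}g=O_\infty(r^{2-n-\delta}).
\end{equation}
On the end, $-\cL\phi$ is the derivative of the mean curvature of $\Sigma$ as $g$ is translated in $x$. So
$$
 q:=-\phi\,\cL\phi=O(r^{2-n-\delta}),
$$
which is integrable on $\Sigma$. Define
$$
 I(w)=\int_\Sigma\phi^2|\nabla w|^2+qw^2 .
$$

\begin{lem}\label{Lvar}
Let $w$ be smooth on $\Sigma$ and equal to $1$ for large $r$. There is a $C^2$ function $h$ near $0$ with $h(s)\ge S(t+s)$, $h(0)=S(t)$ and $h''(0)=I(w)$.
\end{lem}

\proof
Let $X$ be the sum of a radial cut-off of $\partial_x$ and a compactly supported vector field, chosen so that $X=\partial_x$ for large $r$ and $\langle X,\nu\rangle=\phi w$ on $\Sigma$. Let $\Phi_s$ be its flow and $h(s)=\cA(\Phi_s\Sigma)$. The hypersurface $\Phi_s\Sigma$ is asymptotic to $t+s$, so $h(s)\ge S(t+s)$, with equality at $s=0$.

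By \eqref{Lie}, the first two $s$-derivatives of the area element of $\Phi_s^*g$ on $\Sigma$ are $O(r^{-1-\delta})\,dr\,dy$. So $h$ is $C^2$, and $h''(0)$ is the limit of the second derivatives of $|\Phi_s\Sigma_R|$ at $s=0$. The first derivative of $|\Phi_s\Sigma_R|$ is the integral of the mean curvature times $\langle X,\nu\rangle$, plus the boundary integral of $\langle X,\eta\rangle$. Since $\Sigma$ is minimal, the first term has derivative $-\int_{\Sigma_R}\phi w\,\cL(\phi w)$ at $s=0$. The second is $\int_{\partial\Sigma_R}\langle\partial_x,\eta\rangle$ computed in the metric $\Phi_s^*g$. Its derivative is at most
$$
 C\,|\partial_x|\,|\pounds_{\partial_x}g|\,|\partial\Sigma_R|=O(R^{-\delta}).
$$
Thus $h''(0)=-\int_\Sigma\phi w\,\cL(\phi w)$, which equals $I(w)$ after an integration by parts.
\qed

\subsection{A boundary value problem on the slice}

We next convert a lower bound on $I$ into pointwise inequalities on $\Sigma_R$.

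\begin{lem}\label{Lrob}
Suppose that $I(w)\ge c$ for all $w$ as in Lemma~\ref{Lvar}, and let $\lambda|F|<c-\mu(t)$. Then for all large $R$ there is a smooth function $\psi$ on $Z=\Sigma_R$ which satisfies \eqref{psi} and
\begin{equation}\label{rob}
 \partial_\eta\psi+H=n-1+\lambda R^{-n}\quad\text{on }\partial\Sigma_R .
\end{equation}
\end{lem}

\proof
Put $\beta=n-1+\lambda R^{-n}-H$, and consider
$$
 \mathcal Q_R(v)=\int_{\Sigma_R}\Big(|\nabla v|^2-\big(\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2\big)v^2\Big)-\int_{\partial\Sigma_R}\beta v^2 .
$$
It suffices to show that $\mathcal Q_R\ge0$ for large $R$. Indeed, $\Sigma_R$ is connected, so the first eigenfunction $v>0$ then satisfies $\cL v\le0$ and $\partial_\eta v=\beta v$. The Gauss equation gives
$$
 2\big(\mathrm{Ric}(\nu,\nu)+|\mathrm{II}|^2\big)=\Scal_g-\Scal_\Sigma+|\mathrm{II}|^2\ge-n(n-1)-\Scal_\Sigma ,
$$
and $\psi=\log v$ is as required.

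Write $\cE$ for the integral of $\phi^2|\nabla w|^2$ and $\|\cdot\|$ for the norm of $L^2(F)$. By \eqref{bdry},
\begin{equation}\label{QR}
 \mathcal Q_R(\phi w)=\cE(w;\Sigma_R)+\int_{\Sigma_R}qw^2-\int_Fp_R\,w(R,\cdot)^2\,dy,
\end{equation}
where $p_R\to p=\frac n2\tr_\gamma Q(t,\cdot)+\lambda$ uniformly. Note that $c':=\int_Fp\,dy<c$.

On the end, $\cE$ is comparable to $\iint(r^{n+1}w_r^2+r^{n-3}|\nabla_Fw|^2)\,dr\,dy$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{rad}
 \|w(\rho,\cdot)-w(\rho',\cdot)\|^2\le C\rho^{-n}\,\cE(w;\{\rho<r<\rho'\}).
\end{equation}
There is a level in $[R/2,R]$ on which $\|\nabla_Fw\|^2\le CR^{2-n}\cE(w;\Sigma_R)$. Let $\bar w_R$ be the mean of $w(R,\cdot)$. The Poincar\'e inequality on that level and \eqref{rad} give
\begin{equation}\label{ang}
 \|w(\rho,\cdot)-\bar w_R\|^2\le C(\rho^{-n}+R^{2-n})\,\cE(w;\Sigma_R),\qquad r_2\le\rho\le R .
\end{equation}

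Let $\cH$ be the space of $w\in H^1_{\rm loc}(\Sigma)$ with $\cE(w;\Sigma)<\infty$ for which $w(\rho,\cdot)$ converges in $L^2(F)$ to a constant $\bar w$. For these, \eqref{rad} gives $\|w(\rho,\cdot)-\bar w\|^2=o(\rho^{-n})$. So cutting off $w-\bar w$ between $r=\rho$ and $r=2\rho$ changes $I(w)$ by $o(1)$. By smoothing and homogeneity, and by continuity when $\bar w=0$, the hypothesis extends to
\begin{equation}\label{Ic}
 I(w)\ge c\,\bar w^2\qquad\text{for all }w\in\cH .
\end{equation}

Suppose now that $\mathcal Q_R(\phi w_R)<0$ along a sequence $R\to\infty$. Normalise $w_R$ by
$$
 \int_{\Sigma_{r_2}}w_R^2+\int_{\Sigma_R}|q|w_R^2+\|w_R(R,\cdot)\|^2=1 .
$$
By \eqref{QR} the energies are bounded. Along a subsequence, $w_R\to w$ weakly in $H^1_{\rm loc}$ and the boundary means converge to a number $\bar w$. By \eqref{ang}, $w_R(R,\cdot)\to\bar w$ in $L^2(F)$, the function $w$ lies in $\cH$ with limit $\bar w$, and $\int_{\{\rho<r<R\}}|q|w_R^2\le C\rho^{-\delta}$. Hence the normalisation passes to the limit, so that $w\not\equiv0$, and \eqref{QR} gives $I(w)\le c'\bar w^2$. By \eqref{Ic}, $\bar w=0$ and $I(w)=0$.

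It remains to exclude such a function. Replacing $w$ by $|w|$, we may assume $w\ge0$. Apply \eqref{Ic} to $\zeta+sw$ for all $s\in\R$. This shows that the bilinear form of $I$ satisfies $I(\zeta,w)=0$ for every $\zeta\in\cH$. In particular $\dv(\phi^2\nabla w)=qw$, so $w$ is smooth and strictly positive. For large $\rho$ let
$$
 \zeta=1-\kappa\big(r^{-n}-r^{-n-\delta/2}\big)\quad\text{for }r\ge\rho,\qquad \zeta=0\quad\text{elsewhere},
$$
with $\kappa\ge1$ chosen so that $\zeta(\rho)=0$. Then $\zeta\in\cH$ increases from $0$ to $1$. We have $\dv(\phi^2\nabla r^{-j})=j(j-n)r^{2-j}+O(r^{2-j-n})$ for each fixed $j$. So on $\{r>\rho\}$, if $\rho$ is large,
$$
 \dv(\phi^2\nabla\zeta)-q\zeta=\kappa\,\frac\delta2\Big(n+\frac\delta2\Big)r^{2-n-\delta/2}+O(\kappa r^{2-n-\delta})>0 .
$$
Integrate $I(\zeta,w)$ by parts on $\{r>\rho\}$. The bulk term and the term at $r=\rho$ are negative. The term at infinity vanishes, because $\phi^2\partial_\eta\zeta\,dA=O(1)\,dy$ and $\|w(R,\cdot)\|\to0$. Thus $I(\zeta,w)<0$, a contradiction.
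\qed

\subsection{The bound on a slice}

\begin{prop}\label{Pslice}
Suppose that for all large $R$ there is a function $\psi$ on $\Sigma_R$ satisfying \eqref{psi} and \eqref{rob}. Then $\lambda|F|\le-\Psi(S(t))$.
\end{prop}

For $n\ge4$ this follows from Theorem~\ref{TBH}, which applies to $\Sigma_R$ by (c). Indeed $\sigma=(1+o(1))RL$, so $2L^n\lambda\le(4\pi/n)^n$.

For $n=3$ we need an inequality which involves the area. Given $r_+>0$ and $k>-3r_+^2$, put
\begin{equation}\label{W}
 W(\varrho)=\varrho^2+k-\frac{r_+^3+kr_+}\varrho=\frac{(\varrho-r_+)(\varrho^2+\varrho r_++r_+^2+k)}\varrho .
\end{equation}
This function has a simple zero at $r_+$ and is positive beyond it. In the next lemma, the case $k=0$ corresponds to the monotonicity formula of \cite{BH1}.

\begin{lem}\label{L2d}
Let $Z$ and $l$ be as in Lemma~\ref{LFH}, and suppose that $\Delta\psi+|\nabla\psi|^2\le K+3$. If $l=\int_{r_+}^RW^{-1/2}d\varrho$, then
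\begin{equation}\label{2d}
 R^2\int_{\partial Z}(\partial_\eta\psi+H)-2R\sqrt{W(R)}\,|\partial Z|+k|Z|\le2\pi r_+^2 .
\end{equation}
\end{lem}

\proof
Define $\varrho(\tau)$ by $\tau=\int_{r_+}^\varrho W^{-1/2}$. It is smooth on $[0,l]$, with $\varrho(l)=R$, $\dot\varrho=\sqrt W\ge0$ and
\begin{equation}\label{ode}
 \dot\varrho^2+2\varrho\ddot\varrho=(\varrho W)'=3\varrho^2+k .
\end{equation}
Set
$$
 \Pi(\tau)=2\pi\chi(Z)+\int_{\Omega_\tau}(\Delta\psi-K),\qquad J=\varrho^2\Pi-2\varrho\dot\varrho\,\ell+k|\Omega_\tau| .
$$
The function $\Pi$ is Lipschitz. For almost every $\tau$, Lemma~\ref{LFH}, the divergence theorem and the coarea formula give
$$
 \Pi\le\ell'+\int_{\partial\Omega_\tau}|\nabla\psi|,\qquad \Pi'\le\int_{\partial\Omega_\tau}\big(3-|\nabla\psi|^2\big).
$$
Hence, almost everywhere,
\begin{align*}
 J'&=2\varrho\dot\varrho(\Pi-\ell')+\varrho^2\Pi'+\big(k-2\dot\varrho^2-2\varrho\ddot\varrho\big)\ell\\
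 &\le-\int_{\partial\Omega_\tau}\big(\varrho|\nabla\psi|-\dot\varrho\big)^2+\big(3\varrho^2+k-\dot\varrho^2-2\varrho\ddot\varrho\big)\ell\ \le\ 0,
\end{align*}
by \eqref{ode}. Since $\ell+C\tau$ is non-decreasing and $\varrho\dot\varrho\ge0$, the function $J-C'\tau$ is non-increasing for some $C'$. So the singular part of its derivative is non-positive, and $J$ itself is non-increasing. Now $J(0+)=2\pi\chi(Z)r_+^2\le2\pi r_+^2$. By the Gauss-Bonnet theorem, $J(l-)$ is the left-hand side of \eqref{2d}.
\qed

\noindent{\sc Proof of Proposition~\ref{Pslice} for $n=3$:}
Here \eqref{psi} is the hypothesis of Lemma~\ref{L2d} on $Z=\Sigma_R$. Write $S=S(t)$. We have
$$
 |\partial\Sigma_R|=LR+O(R^{-2}),\qquad|\Sigma_R|=LR+S+o(1),\qquad l\ge\log R-C .
$$
Fix $r_+>0$ and let $R>r_+$. By \eqref{W}, as $k$ runs through $(-3r_+^2,\infty)$ the integral $\int_{r_+}^RW^{-1/2}$ decreases continuously from $\infty$ to $0$. So it equals $l$ for exactly one value $k=k_R$.

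These values are bounded. Indeed, if $k>0$ then $W\ge(1-r_+/\varrho)(\varrho^2+k)$, and
$$
 \log R-C\le l\le\operatorname{arsinh}\frac R{\sqrt k}+\int_{r_+}^\infty\Big[\Big(1-\frac{r_+}\varrho\Big)^{-1/2}-1\Big]\frac{d\varrho}\varrho .
$$
The last integral is a finite constant, so $k_R\le C$. Consequently
$$
 2R\sqrt{W(R)}=2R^2+k_R-\frac{r_+^3+k_Rr_+}R+O(R^{-2}).
$$
Insert this and \eqref{rob} into \eqref{2d}. The divergent terms cancel, leaving
\begin{equation}\label{key}
 \lambda L\le2\pi r_+^2-Lr_+^3-k_R\,(S+Lr_+)+o(1).
\end{equation}
If $S<0$, choose $r_+=S_-/L$. The unknown $k_R$ drops out, and $\lambda L\le(2\pi S_-^2-S_-^3)/L^2=-\Psi(S)$. If $S\ge0$, use $-k_R<3r_+^2$, and let first $R\to\infty$ and then $r_+\to0$. This gives $\lambda L\le0=-\Psi(S)$.
\qed

\subsection{End of the proof of Theorem~\ref{T1}}

For every $t$, the infimum of $I(w)$ over the functions in Lemma~\ref{Lvar} is at most $\mu(t)-\Psi(S(t))$. Otherwise $I\ge c$ for some $c>\mu(t)-\Psi(S(t))$, and we could choose $\lambda$ with
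$$
 -\Psi(S(t))<\lambda|F|<c-\mu(t).
$$
Then Lemma~\ref{Lrob} and Proposition~\ref{Pslice} would contradict each other.

Let $P$ be a $C^2$ function with $P''=\mu-\Psi(S)$. By Lemma~\ref{Lvar}, at each point and for each $\varepsilon>0$, the continuous function $S-P$ is touched from above by a $C^2$ function whose second derivative there is at most $\varepsilon$. Such a function is concave. This is \eqref{main}.
\qed

\section{Consequences for the total energy}

In this section $(M,g)$ satisfies the hypotheses of Theorem~\ref{T1}. We begin with toroidal infinity, where the inequality $m\ge m_\HM$ acquires explicit remainders.

\begin{cor}\label{C1}
In the periodic case, let $P$ be a periodic solution of $P''=\mu-m/a$. Then
\begin{equation}\label{osc}
 m-m_\HM\ge\frac8a\Big(\max(P-S)-\min(P-S)\Big).
\end{equation}
If $n=3$, then also
\begin{equation}\label{quant}
 m-m_\HM\ge\frac1{L^2}\int_0^a\Big(S_--\frac{4\pi}3\Big)^2\Big(S_-+\frac{2\pi}3\Big)dt .
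\end{equation}
\end{cor}

\proof
By \eqref{main} and \eqref{fact}, $\mu-\mu_\HM-S''$ is a non-negative measure on $\R/a\mathbb Z$ of total mass $m-m_\HM$. Up to a constant, $P-S$ is the convolution of this measure with the periodic Green function $t(a-t)/2a$, $0\le t\le a$, whose oscillation is $a/8$. This gives \eqref{osc}. Integrating \eqref{main} over a period gives \eqref{quant}.
\qed

We turn to cylindrical infinity. Part (ii) below is the analogue, relative to the soliton, of the Bekenstein bound in the form given by Casini \cite{Casini}; compare \cite{LLOSV} for anti-de Sitter space. Part (iii) constrains the mass aspect alone.

\begin{cor}\label{C2}
\begin{enumerate}
\item[(i)] For $0\le f\in C_c^\infty(\R)$ and $\varepsilon>0$,
$$
 \int f(\varepsilon x)(\mu-\mu_\HM)\,dx\ge-\varepsilon\,\|f''\|_{L^1}\sup|S| .
$$
In particular $\int(\mu-\mu_\HM)\,dx\ge0$ whenever the integrand is in $L^1$.
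\item[(ii)] Suppose that $\int_0^\infty x|\mu-\mu_\HM|\,dx<\infty$. Then $S$ has a limit $S_\infty$ at $+\infty$, equal to $-4\pi/3$ if $n=3$, and for every $t$
\begin{equation}\label{bek}
 \int_t^\infty(x-t)(\mu-\mu_\HM)\,dx\ge S(t)-S_\infty+\int_t^\infty(x-t)\big(\Psi(S)-\mu_\HM\big)dx .
\end{equation}
\item[(iii)] Let $n=3$ in (ii). If $f$ is smooth and convex, vanishes near $-\infty$ and is affine near $+\infty$, then
$$
 \int f\,(\mu-\mu_\HM)\,dx\ge-\frac{L^2}{8\pi}\int_{\{f>0\}}\frac{(f'')^2}f\,dx .
$$
\end{enumerate}
\end{cor}

\proof
For (i), test \eqref{i1} against $f(\varepsilon x)$.

For (ii), let $B(t)$ be the left-hand side of \eqref{bek}. It tends to zero at $+\infty$, and $(B-S)''\ge\Psi(S)-\mu_\HM\ge0$. So $B-S$ is convex and bounded on $[0,\infty)$. It therefore has a limit, and its derivative tends to zero. Two integrations give \eqref{bek}. The last integral there is thus finite, which for $n=3$ forces $S_\infty=-4\pi/3$ by \eqref{fact}.

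For (iii), multiply \eqref{bek} by $f''(t)$ and integrate. We obtain
$$
 \int f(\mu-\mu_\HM)\ge\int f''\Big(S+\frac{4\pi}3\Big)+f\big(\Psi(S)-\mu_\HM\big).
$$
The integrand on the right is non-negative where $S\ge-4\pi/3$. Elsewhere put $z=-S-4\pi/3$. By \eqref{fact} the integrand is at least $-f''z+2\pi fz^2/L^2\ge-L^2(f'')^2/(8\pi f)$.
\qed

\section{The lower bound cannot be raised}

We now show that $\Psi$ is the largest continuous function for which Theorem~\ref{T1} holds. This can be seen within the $U(1)^{n-1}$-invariant class of \cite{BCHMN}, where $S$ and $\mu$ are constant. It follows that \eqref{quant} is sharp, and that it has no counterpart for $n\ge4$.

\begin{theorem}\label{T2}
Let $3\le n\le7$, let $F$ be the product of a circle of length $L$ and a flat torus $\T^{n-3}$, and let $S_*\in\R$. There are $U(1)^{n-1}$-invariant metrics on $\R^2\times\T^{n-2}$, with $\Scal\ge-n(n-1)$ and admissible cyclic covers with cross-section $F$, for which $S\to S_*$ and $\mu\to\Psi(S_*)$.
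\end{theorem}

\proof
All metrics below are sums of an $x$-independent metric on $\{x=0\}$ and an $x$-independent multiple of $dx^2$. Projection along $x$ does not increase area, so $S$ is the renormalised area of $\{x=0\}$.

Consider, for large $r$, metrics of the form
\begin{equation}\label{sym}
 g=\frac{dr^2}{r^2U(r)}+r^2\sum_{i=1}^{n-1}e^{2\sigma_i(r)}(dz^i)^2,\qquad\sum_i\sigma_i=0,
\end{equation}
where the $z^i$ are Cartesian coordinates for $\gamma$, with $z^1=x$ and $z^2=\theta$. The equation $\Scal=-n(n-1)$ reads
\begin{equation}\label{U}
 \big(r^n(1-U)\big)'=\frac{r^{n+1}}{n-1}\,U\,|\sigma'|^2 .
\end{equation}
It is linear in $U$ and preserves the positivity of $U$ as $r$ increases. If $\sigma=0$ for large $r$, then (a) holds after a change $r\mapsto r(1+O(r^{-n}))$, which does not affect $S$, and
\begin{equation}\label{muU}
 \mu=\frac{n-1}2|F|\lim_{r\to\infty}r^n(1-U).
\end{equation}
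The area element of $\{x=0\}$ is $r^{n-3}U^{-1/2}e^{-\sigma_1}dr\,dy$.

Suppose first that $n\ge4$, or that $n=3$ and $S_*<0$. Let $g_0$ be the HM metric if $n\ge4$, and the metric \eqref{LZ} with $r_+=-S_*/L$ if $n=3$. By Appendix~\ref{Ap}, $g_0$ has the form \eqref{sym} with $\sigma=O_\infty(r^{1-n})$, and the right-hand side of \eqref{muU} equals $\Psi(S_*)$. Let $S_0$ be the renormalised area of its slices; for $n=3$ we have $S_0=S_*$.

Take a cut-off $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and a function $\vartheta\in C_c^\infty(1,2)$ of integral one. For large $R$ replace $\sigma$ by $\tilde\sigma=\chi(r/R)\sigma+\sigma^*$, where
$$
 \sigma_2^*=-\sigma_1^*=\frac{S_*-S_0}{|F|}\,\frac{r^{2-n}}{\log R}\,\vartheta\Big(\frac{\log r}{\log R}\Big)
$$
and the other components of $\sigma^*$ vanish. Thus $\sigma^*=0$ for $n=3$. Solve \eqref{U} for $r\ge R$, keeping the metric unchanged for $r\le R$. We have
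$$
 \int_R^\infty r^{n+1}\big(|\sigma'|^2+|\tilde\sigma'|^2\big)dr\le CR^{2-n}+\frac{C|S_*-S_0|^2}{(\log R)^2}\int_R^{R^2}r^{3-n}dr\longrightarrow0,
$$
because the last term is present only for $n\ge4$. The new $U$ is bounded above, since $r^n(1-U)$ is non-decreasing. So \eqref{U} gives $U=1+O(r^{-n})$ uniformly in $R$, and $\mu\to\Psi(S_*)$. The renormalised area becomes
$$
 S_0+|F|\int_R^\infty r^{n-3}\sigma_2^*\,dr+o(1)=S_*+o(1).
$$

It remains to consider $n=3$ and $S_*\ge0$. Let $z(s)$ vanish for $s\le0$ and solve $2z''+3z'^2=3\tilde\chi(s)$, where $\tilde\chi$ increases smoothly from $0$ for $s\le0$ to $1$ for $s\ge1$. On $s\ge-S_*/(\varepsilon L)$ take
$$
 g=ds^2+\varepsilon^2e^{2z(s)}(d\theta^2+dx^2).
$$
Its scalar curvature is $-6\tilde\chi\ge-6$, and it is flat for $s\le0$. Close the flat end by the product of the $x$-line and a rotationally symmetric disc of non-negative curvature and area $O(\varepsilon^2)$. For $s\ge1$ the metric has the form \eqref{sym} with $\sigma=0$ and $r=\varepsilon e^z$. Hence $\mu=O(\varepsilon^3)$ and $S=S_*+O(\varepsilon)$. Now let $\varepsilon\to0$.
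\qed

\appendix
\section{Horowitz-Myers and Liang-Zhang metrics}\label{Ap}

The metrics used above have the form
$$
 g=\frac{d\varrho^2}{W(\varrho)}+W(\varrho)\,d\theta^2+\varrho^2\big(dx^2+\gamma_{\T^{n-3}}\big),\qquad\varrho\ge r_+,
$$
where $r_+$ is the largest zero of $W$ and $\theta$ has period $L$. They are smooth at $r_+$ if $W'(r_+)=4\pi/L$. The level sets of $\varrho$ have mean curvature $H=W'/(2\sqrt W)+(n-2)\sqrt W/\varrho$. The area radius $r$, defined by $r^{n-1}=\varrho^{n-2}\sqrt W$, brings $g$ to the form \eqref{sym} with $H=(n-1)\sqrt U$. So the right-hand side of \eqref{muU} is $|F|\lim r^n(n-1-H)$.

The HM metric has $W=\varrho^2(1-r_+^n/\varrho^n)$ with $r_+=4\pi/(nL)$. Then $\Scal=-n(n-1)$, $\sigma=O_\infty(r^{-n})$ and $H=n-1+\frac12r_+^n\varrho^{-n}+O(\varrho^{-2n})$. This gives $\mu=\mu_\HM$.

For $n=3$ and any $r_+>0$, take
\begin{equation}\label{LZ}
 W=\varrho^2+k-\frac{r_+^3+kr_+}\varrho,\qquad k=\frac{4\pi r_+}L-3r_+^2 .
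\end{equation}
The metric is smooth, and $\Scal=-(\varrho W)''/\varrho=-6$. For $r_+^2+k>0$ these are the metrics of Liang and Zhang \cite{LZ}. We have
$$
 r=\varrho+O(\varrho^{-1}),\qquad\sigma=O_\infty(r^{-2}),\qquad H=2+\frac{r_+^3+kr_+}{2\varrho^3}+O(\varrho^{-4}).
$$
The slice $\{x=0\}$ has area $L(\varrho-r_+)$ up to radius $\varrho$. Therefore
$$
 S=-Lr_+,\qquad\mu=-\frac L2(r_+^3+kr_+)=Lr_+^3-2\pi r_+^2=\Psi(S).
$$
So this family traces out the graph of $\Psi$ over $S<0$. The value $k=0$ gives the HM metric, with $S=-4\pi/3$. For $k\ne0$ the decay is slower than in Definition~\ref{D}, which is why a cut-off was needed in Theorem~\ref{T2}.

\end{document}
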